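\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[The Single Lottery Is Extremal]{The Single Lottery Is Extremal in Finite School Choice Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schools that rank applicants by lottery may share one draw, use independent draws, or do anything in between. Data and large-market limits indicate that the single lottery leaves more students unassigned than independent lotteries do. We settle this comparison in finite markets, with arbitrary capacities and popularities, and against every joint law of a student's lottery numbers. For application lists obeying Luce's choice rule, the single lottery always gives the stochastically smallest vector of enrollments if and only if an explicit set function is supermodular, and the largest if and only if it is submodular. The first case includes uniform lists of any fixed length, as well as lists whose length has an increasing hazard rate. In that case, the single lottery also maximizes the chance of getting one's first choice. In the proof, which has a parallel in the stochastic encounter-mating model, the market is rewritten as a time change of one in which every acceptance is final.
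\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

A school district that assigns seats by the deferred acceptance algorithm \cite{GS} must decide how schools rank otherwise identical applicants. It can give each student one random number which is valid everywhere (the single lottery), or let every school hold its own draw (independent lotteries), or correlate the draws in some other way. Using data from New York City, Abdulkadiro\u{g}lu, Pathak and Roth \cite{APR} found a trade-off: the single lottery sends more students to their first choice, but it also leaves more of them without a seat. Arnosti \cite{Arn} explained this in a limit where the market grows while lists and capacities stay bounded. To our knowledge, it has remained open whether the comparison of the numbers of assigned students is valid in a market of any given finite size, and how the single lottery fares there against the other possible designs.

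We answer both questions for lists that obey Luce's choice rule. The answer depends on the law of the lists only through the function
\[
g(B)=\frac{\text{total popularity of the schools in $B$}}{\P(\text{a student lists at least one school in $B$})}.
\]
We prove the following for every number of students, all capacities and every lottery design:
\begin{itemize}
\item [(i)] if $g$ is supermodular, then the enrollments of the schools jointly dominate, in the stochastic order, those under the single lottery;
\item [(ii)] if $g$ is submodular, then the domination is reversed.
\end{itemize}
Each condition is also necessary for its conclusion, and three students are enough to detect its failure.

The approach has a parallel in the paper of G\"un and Yilmaz \cite{GY} on pair formation in animal populations. They observe that, if every encounter ends in mating, then who pairs with whom is independent of the clocks that drive the encounters. They then reduce models with rejections to this case by changing the parameters without changing the law of the process. In school choice, the single lottery plays the part of definite mating, since students can be served in turn and nobody is ever displaced. We show that, for the other designs too, the order in which seats are filled can be drawn first, from Poisson clocks that do not involve the design. The design only sets the speed at which these clocks are read, and it remains to compare speeds.

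Section \ref{market} describes the market and Section \ref{classes} defines the relevant classes of lists. Earlier work is reviewed in Section \ref{literature}, and our results are outlined in Section \ref{summary}. They are stated in full and proved in Sections \ref{general}, \ref{hazard} and \ref{ranks}. Section \ref{conclusion} collects some remarks and open problems.

\subsection{The market}\label{market}

There are $n$ schools, labeled by $[n]=\{1,\ldots,n\}$, and school $j$ has $q_j\ge0$ seats. There are $k$ students. Each of them has a {\it list}, which is an ordered and possibly empty subset of $[n]$, and a vector $V=(V_1,\ldots,V_n)\in[0,1]^n$ of lottery numbers. School $j$ prefers students with smaller $V_j$. The students are independent and identically distributed, and a student's list is independent of her numbers.

The law of $V$ is called the {\it design}. It can be any probability measure on $[0,1]^n$ with atomless marginals, so there are almost surely no ties. The single lottery has $V_1=\cdots=V_n$, and independent lotteries have $V$ uniform on the cube. Other examples are lotteries shared within groups of schools, and a common test score observed with noise.

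A matching assigns each student to at most one school on her list, subject to the capacities. It is stable if no student prefers, to her assignment, a listed school that has a free seat or holds a student with a larger number. We use two classical facts.
\begin{itemize}
\item [(F1)] Student-proposing deferred acceptance produces a stable matching, and the set of applications that it makes does not depend on the order in which they are processed \cite{GS,MW}.
\item [(F2)] Each school enrolls the same number of students in all stable matchings \cite{Roth}.
\end{itemize}
Let $M=(M_1,\ldots,M_n)$ be this vector of enrollments and let $|M|=\sum_jM_j$. A star, as in $M^*$, always refers to the single lottery. We write $M\succeq M^*$ if $\P(M\in\mathcal U)\ge\P(M^*\in\mathcal U)$ for every set $\mathcal U$ that is increasing in the coordinatewise order.

Our standing assumption on the lists is Luce's choice rule.
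\begin{itemize}
\item [(L)] There are popularities $\beta_1,\ldots,\beta_n>0$ and numbers $\tau(B)>0$ such that
\[
\P(\text{the first listed school that belongs to $B$ is $j$})=\beta_j\tau(B)
\]
whenever $j\in B\subset[n]$.
\end{itemize}
Put $\beta(B)=\sum_{j\in B}\beta_j$, so that the list meets $B$ with probability $\beta(B)\tau(B)$. Here are three families satisfying (L). In each one, the cutoff variable $L$ or $S$ is independent of everything else and is not almost surely zero.
\begin{itemize}
\item [(Uni)] The list consists of the first $L\le n$ schools of a uniform permutation, and $\beta_j=1$.
\item [(Pop)] The student makes $L$ independent draws from the probability vector $\beta$, and lists the schools in their order of first appearance.
\item [(Log)] The student has independent exponential variables $\xi_j$ with rates $\beta_j$, and lists the schools with $\xi_j<S$ in increasing order of $\xi_j$.
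\end{itemize}
Family (Log) is the multinomial logit model, with utilities $-\log\xi_j$ and an outside option worth $-\log S$.

\subsection{Convex, neutral and concave lists}\label{classes}

For nonempty $B$, let $g(B):=1/\tau(B)$. For nonempty $A$ and distinct $i,j\notin A$, let
\[
\Delta_{ij}g(A):=g(A\cup\{i,j\})-g(A\cup\{i\})-g(A\cup\{j\})+g(A).
\]

\begin{definition}
The lists are convex (resp.\ concave) if $\Delta_{ij}g(A)\ge0$ (resp.\ $\le0$) for all such $A,i,j$. They are neutral if they are both convex and concave.
\end{definition}

\noindent Complete lists are neutral, since they have $g(B)=\beta(B)$. As we will see in Section \ref{hazard}, convexity expresses that a student becomes more likely to give up as her rejections accumulate.

\subsection{Previous results and related literature}\label{literature}

The closest work is that of Arnosti \cite{Arn}, who lets schools differ in popularity and capacity and lets lists differ in length. In his large-market limit, independent lotteries assign more students than the single lottery if the list length has an increasing hazard rate, and fewer if it has a decreasing one. He also compares the two rank distributions. The role of the hazard rate is thus his discovery. What we add is a comparison with no limit, in the stochastic order, school by school, against all designs, and under a condition that is necessary as well as sufficient. The finite statement does not follow from the limiting one. Indeed, Remark \ref{failure} gives lists of a fixed length for which independent lotteries assign {\it fewer} students.

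Most other comparisons concern ranks. Ashlagi, Nikzad and Romm \cite{ANR} and Ashlagi and Nikzad \cite{AN} study large random markets, and Allman, Ashlagi and Nikzad \cite{AAN} study rank dominance with a continuum of students. Partially correlated rankings are treated, also in continuum models, by Peng and Garg \cite{PG} and by Castera, Loiseau and Pradelski \cite{CLP}. Exact results for finite markets go back to the link between deferred acceptance and coupon collecting found by Wilson \cite{Wil} and developed by Knuth \cite{Knu}; see \cite{OZAZ} for a recent one.

Our proof uses several known ideas. The description of stable matchings by cutoffs, and the continuum market of Section \ref{representation}, are due to Azevedo and Leshno \cite{AL}. The cycles in Lemma \ref{acyclic} are the rotations of Irving and Leather \cite{IL}. Integral formulas for the probability of stability begin with Knuth \cite{Knu}, and Mauras \cite{Mau} isolated an extremal stable matching by inclusion-exclusion over rotations. Determinants play a similar part in the multivariate ballot theorem of Chaumont and Liu \cite{CL}. The inequality behind Lemma \ref{speed} is Shapley's \cite{Sha}, and the moment bounds in Section \ref{hazard} are of a kind familiar from reliability theory \cite{BP}.

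\subsection{Summary of our results}\label{summary}

\subsubsection{General lists}

In Section \ref{general}, we first take a Poisson number of students and a design with a positive density. Proposition \ref{formula} gives the law of $M$ as an integral over cutoffs. The integrand contains a Jacobian, and a change of variables turns the formula into Theorem \ref{timechange}: $M$ is distributed as a process that fills seats at constant rates, read at a random time. Corollary \ref{fixedk} returns to a fixed number of students, and Lemma \ref{speed} compares the random times for different designs. Our main result is Theorem \ref{main}. It says that $M\succeq M^*$ in all markets if and only if the lists are convex, and that $M^*\succeq M$ in all markets if and only if they are concave.

\subsubsection{Monotone hazard rates}

Theorem \ref{families} shows that the lists in (Uni), (Pop) and (Log) are convex when the appropriate hazard rate increases, and concave when it decreases. In particular, they are convex when $L$ or $S$ is deterministic.

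\subsubsection{Ranks}

Section \ref{ranks} derives the other half of the trade-off from Theorem \ref{main}. For convex lists, no design gives a better chance of a first choice than the single lottery (Corollary \ref{first}). For complete uniform lists and enough seats, Corollary \ref{spread} compares the entire rank distributions.

\section{General lists}\label{general}

\subsection{Assumptions and further notation}

Schools with no seats can be deleted, and this preserves (L) with the same $\beta$ and $\tau$. So we assume that $q_j\ge1$ for every $j$. A design is {\it regular} if it has a continuous and strictly positive density on $[0,1]^n$. Except when the single lottery is named, the design is regular up to and including Lemma \ref{speed}. Under $\P_\kappa$, the number of students is Poisson with mean $\kappa>0$. We write $p(r;x)=e^{-x}x^r/r!$.

By (L), $\tau$ is nonincreasing on nonempty sets. We keep this property by setting $\tau(\emptyset):=\max_j\tau(\{j\})$.

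Given cutoffs $t\in[0,1]^n$, the schools available to a student form the set $B(t):=\{j:V_j\le t_j\}$. She {\it picks} the first school of her list that belongs to $B(t)$, if there is one. The probability that she picks $j$ is
\begin{equation}\label{demand}
D_j(t)=\beta_j\,\E\left[\tau(B(t));\,j\in B(t)\right].
\end{equation}
This is a $C^1$ function of $t$, nondecreasing in $t_j$ and nonincreasing in the other coordinates.

\begin{lemma}\label{substitute}
Let $t,t'\in[0,1]^n$ be such that $J:=\{j:t_j<t'_j\}$ is nonempty. A student who picks a school in $J$ at $t$ also picks a school in $J$ at $t'$. Moreover,
\[
\sum_{j\in J}D_j(t)<\sum_{j\in J}D_j(t').
\]
\end{lemma}

\begin{proof}
Her pick at $t$ remains available at $t'$, and no school outside $J$ becomes available. This proves the first claim. With positive probability, a student's list begins with a school in $J$ and $t_j<V_j\le t'_j$ for every $j\in J$. Such a student picks in $J$ at $t'$ but not at $t$.
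\end{proof}

\subsection{An exact formula for the enrollments}

Fix a realization of the students with no ties and with all numbers in $(0,1)$. Let $F$ be the set of full schools, which by (F2) is the same for all stable matchings. Given a stable matching, the {\it marginal student} $\sigma_j$ of $j\in F$ is the one it holds with the largest number. Let $t_j$ be that number, and put $t_j=1$ for $j\notin F$. Stability says that every student is assigned to her pick at these cutoffs. Conversely, if the picks at some $t$ respect the capacities and fill every school with $t_j<1$, then they form a stable matching.

The {\it fallback} of $\sigma_j$ is the school that she would pick from $B(t)\setminus\{j\}$. We record it as $0$ if it does not exist or lies outside $F$. This defines a map from $F$ to $F\cup\{0\}$, and we call the stable matching {\it acyclic} if the map has no cycle.

\begin{lemma}\label{acyclic}
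Exactly one stable matching is acyclic.
\end{lemma}

\begin{proof}
Suppose that a stable matching has a cycle, and lower the cutoffs on the cycle slightly. As there are no ties, the only effect is that the marginal students of these schools move to their fallbacks. The enrollments do not change, so we get a stable matching with a smaller sum of cutoffs. Hence, a stable matching that minimizes this sum is acyclic.

Now let $t$ and $t'$ be the cutoffs of two stable matchings, and suppose that $J:=\{j:t'_j<t_j\}$ is nonempty. Then $J\subset F$. By Lemma \ref{substitute}, every student who picks in $J$ at $t'$ does so at $t$. Both groups have size $\sum_{j\in J}q_j$, so they coincide. For $j\in J$, the marginal student $\sigma_j$ of the first matching therefore picks some $j'\in J$ at $t'$, and $j'\ne j$ because her number at $j$ is $t_j>t'_j$. School $j'$ is available to her at $t$, so her pick from $B(t)\setminus\{j\}$ is $j'$ or a school that she prefers to $j'$. A preferred school outside $J$ would be available at $t'$ too, which is impossible. Thus, the fallback map sends $J$ into itself and has a cycle.

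It follows that the cutoffs of an acyclic stable matching are coordinatewise smallest among those of all stable matchings. This gives uniqueness.
\end{proof}

\begin{proposition}\label{formula}
Let $m$ be an integer vector with $0\le m_j\le q_j$, and let $F=\{j:m_j=q_j\}$. Then,
\begin{equation}\label{integral}
\P_\kappa(M=m)=\int_{(0,1)^F}\det\big(\kappa\,\partial_iD_j(t)\big)_{i,j\in F}\prod_{j\in F}p\big(q_j-1;\kappa D_j(t)\big)\prod_{j\notin F}p\big(m_j;\kappa D_j(t)\big)\,dt_F,
\end{equation}
where $t_j=1$ for $j\notin F$. The determinant is nonnegative.
\end{proposition}

\begin{proof}
If $F=\emptyset$, then the integral and the determinant are absent, and the formula says that the numbers of first choices are independent Poisson variables. Let $F\ne\emptyset$. By Lemma \ref{acyclic} and (F2), the indicator of $\{M=m\}$ equals the number of tuples $(\sigma_j)_{j\in F}$ of distinct students with the following properties, where $t_j$ denotes the number of $\sigma_j$ at school $j$:
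\begin{itemize}
\item [(i)] $\sigma_j$ picks $j$ for every $j\in F$, and the fallback map has no cycle;
\item [(ii)] among the other students, exactly $q_j-1$ pick $j$ if $j\in F$, and exactly $m_j$ pick $j$ if $j\notin F$.
\end{itemize}
We compute the expectation of this number by the multivariate Mecke formula \cite[Theorem 4.4]{LP}. That is, we integrate over the tuple against the intensity measure, and the other students form a fresh copy of the Poisson process. Given $t$, the probability of (ii) is the product of Poisson probabilities in \eqref{integral}.

For $i\in F$ and $j\in(F\setminus\{i\})\cup\{0\}$, let $a_{ij}(t)$ be the density, at $V_i=t_i$, of the event that a student picks $i$ and has fallback $j$. Then (i) contributes
\begin{equation}\label{forests}
\kappa^{|F|}\sum_f\prod_{i\in F}a_{i,f(i)}(t)\,dt_F,
\end{equation}
where the sum is over the maps $f:F\to F\cup\{0\}$ with no cycle. Raising $t_i$ moves precisely the students counted by $a_{ij}$ from their fallbacks to $i$. Hence,
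\[
\partial_iD_i=\sum_{j}a_{ij}\qquad\text{and}\qquad\partial_iD_j=-a_{ij}\quad\text{for $j\in F\setminus\{i\}$}.
\]
By the directed matrix-tree theorem \cite{Cha}, the sum in \eqref{forests} is the determinant of this matrix.
\end{proof}

\subsection{The market as a time change}\label{representation}

We first introduce an auxiliary deterministic market, in which the students have total mass $\kappa$ and school $j$ can hold a mass $\beta_js_j$. Given $\kappa>0$ and $s\in(0,\infty)^n$, we say that $t$ is {\it clearing} if
\[
\kappa D_j(t)\le\beta_js_j\quad\text{for every $j$, with equality whenever $t_j<1$.}
\]

\begin{lemma}\label{fluid}
\begin{itemize}
\item [(a)] There is a unique clearing vector $t=t(\kappa,s)$. It is continuous in $(\kappa,s)$ and nonincreasing in $\kappa$.
\item [(b)] Let $\Theta=\Theta(\kappa,s):=\kappa\,\E[\tau(B(t(\kappa,s)))]$. Then, for every $j$,
\begin{equation}\label{curve}
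\kappa D_j(t)=\beta_j(s_j\wedge\Theta),\qquad\text{and}\qquad t_j<1\iff s_j<\Theta.
\end{equation}
\item [(c)] The map $\kappa\mapsto\Theta(\kappa,s)$ is an increasing bijection of $(0,\infty)$. Its inverse $\theta\mapsto\Lambda(\theta,s)$ is homogeneous of degree one in $(\theta,s)$, and depends on $s$ only through $(s_j\wedge\theta)_{j\in[n]}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Phi_j(t)$ be the largest value of the $j$th coordinate for which $\kappa D_j\le\beta_js_j$, the other coordinates of $t$ being fixed. The map $\Phi$ is order preserving, so it has a fixed point by Tarski's theorem. This point is clearing since $D$ is continuous.

Suppose that $\kappa\le\kappa'$, that $t$ and $t'$ are clearing for $(\kappa,s)$ and $(\kappa',s)$, and that $J=\{j:t_j<t'_j\}\neq\emptyset$. Then, Lemma \ref{substitute} gives
\[
\sum_{j\in J}\beta_js_j=\kappa\sum_{j\in J}D_j(t)<\kappa'\sum_{j\in J}D_j(t')\le\sum_{j\in J}\beta_js_j,
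\]
a contradiction. This proves uniqueness and monotonicity. Continuity follows from uniqueness and compactness, because being clearing is a closed condition on $(\kappa,s,t)$.

By \eqref{demand} and regularity, $\kappa D_j(t)\le\beta_j\Theta$, with equality if and only if $t_j=1$. So $t_j<1$ implies $\beta_js_j=\kappa D_j(t)<\beta_j\Theta$, whereas $t_j=1$ implies $\beta_j\Theta=\kappa D_j(t)\le\beta_js_j$. This is (b).

The ratio $\Theta/\kappa$ is continuous and nondecreasing in $\kappa$, and it lies between $\tau([n])$ and $\tau(\emptyset)$. Hence, $\Theta(\cdot,s)$ is an increasing bijection. Homogeneity holds since $t(a\kappa,as)=t(\kappa,s)$ for $a>0$. Finally, if $s'_j\wedge\Theta=s_j\wedge\Theta$ for all $j$, then \eqref{curve} shows that $t(\kappa,s)$ is also clearing for $(\kappa,s')$, so that $\Theta(\kappa,s')=\Theta(\kappa,s)$.
\end{proof}

Next, attach independent Poisson processes with rates $\beta_1,\ldots,\beta_n$ to the schools. Each point of the $j$th process fills one seat of school $j$, until none is left. From now on, $s_j$ is the time of the $q_j$th point, $Y_j(\theta)$ is the number of seats of $j$ that are filled by time $\theta$, and
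\[
O(\theta):=\{j:s_j>\theta\}
\]
is the set of schools that are still open. The process $Y$ involves neither the design nor the function $\tau$.

\begin{theorem}\label{timechange}
Under $\P_\kappa$, the vector $M$ has the same law as $Y(\Theta(\kappa,s))$.
\end{theorem}

\begin{proof}
Fix $m$ and $F$ as in Proposition \ref{formula}. Let $\mathcal A_m$ be the event that there is a $t$, with $t_F\in(0,1)^F$ and $t_j=1$ off $F$, such that
\begin{itemize}
\item [(i)] $\beta_js_j=\kappa D_j(t)$ for $j\in F$, and
\item [(ii)] the $j$th process has exactly $m_j$ points in $[0,\kappa D_j(t)/\beta_j]$ for $j\notin F$.
\end{itemize}
The map $t_F\mapsto(\kappa D_j(t))_{j\in F}$ is $C^1$, and it is injective by Lemma \ref{substitute}. The variable $\beta_js_j$ has density $p(q_j-1;\cdot)$. Conditioning on $(s_j)_{j\in F}$ and changing variables, we see that $\P(\mathcal A_m)$ is the right-hand side of \eqref{integral}.

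On $\mathcal A_m$, we have $\beta_js_j>\kappa D_j(t)$ for $j\notin F$ because $m_j<q_j$. Thus, $t$ is the clearing vector, and \eqref{curve} gives $Y(\Theta)=m$. We have shown that $\P(Y(\Theta)=m)\ge\P_\kappa(M=m)$ for every $m$. Both sides sum to $1$, so they are equal.
\end{proof}

The single lottery is not regular, but it has an explicit representation of the same kind. For $\theta\le\max_js_j$, let
\begin{equation}\label{singleclock}
\Lambda^*(\theta,s):=\int_0^\theta g(O(x))\,dx.
\end{equation}
Under the single lottery, the stable matching is obtained by serving the students in the order of their numbers. Under $\P_\kappa$, we may let them arrive at rate one during $[0,\kappa]$. When the set of open schools is $O$, an arriving student enrolls at $j\in O$ with probability $\beta_j\tau(O)$. So the enrollments form a Markov chain whose rates are those of $Y$ multiplied by $\tau(O)$. In other words, $M^*$ is distributed as $Y$ at the time when $\Lambda^*$ reaches $\kappa$, or as $q=(q_1,\ldots,q_n)$ on the event that it never does.

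Let $0=\theta_0<\theta_1<\cdots<\theta_{|q|}$, where $\theta_1,\theta_2,\ldots$ are the jump times of $Y$. For $1\le r\le|q|$, define
\[
G_r:=\sum_j\beta_j(s_j\wedge\theta_r),\qquad\pi_r:=\frac{G_r}{\Lambda(\theta_r,s)}\qquad\text{and}\qquad\pi_r^*:=\frac{G_r}{\Lambda^*(\theta_r,s)}.
\]
Both ratios lie in $(0,1]$, by \eqref{curve} and by $g(B)\ge\beta(B)$, respectively. Write $\Psi_k(r,\pi)$ for the probability that a binomial variable with parameters $k$ and $\pi$ is at least $r$.

\begin{corollary}\label{fixedk}
Let $\mathcal U$ be an increasing set that contains $q$ but not $0$, and let $R:=\min\{r:Y(\theta_r)\in\mathcal U\}$. In the market with exactly $k$ students,
\[
\P(M\in\mathcal U)=\E[\Psi_k(R,\pi_R)]\qquad\text{and}\qquad\P(M^*\in\mathcal U)=\E[\Psi_k(R,\pi^*_R)].
\]
\end{corollary}

\begin{proof}
Condition on the order in which the seats are filled, which determines $R$. The variables $E_i:=\beta(O(\theta_{i-1}))(\theta_i-\theta_{i-1})$ are then independent standard exponentials, and $G_R=E_1+\cdots+E_R$. The time $\theta_R$ and the times $s_j\wedge\theta_R$ are linear functions of $(E_1,\ldots,E_R)$. By Lemma \ref{fluid}(c), $\pi_R$ is therefore a function of $(E_i/G_R)_{i\le R}$. This vector is independent of $G_R$, which is a gamma variable with shape $R$. Theorem \ref{timechange} now gives
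\begin{align*}
\P_\kappa(M\in\mathcal U)&=\P\big(\Lambda(\theta_R,s)\le\kappa\big)=\P(G_R\le\kappa\pi_R)\\
&=\E\Big[\sum_{r\ge R}p(r;\kappa\pi_R)\Big]=\sum_{k\ge0}p(k;\kappa)\,\E[\Psi_k(R,\pi_R)].
\end{align*}
The last equality is Poisson thinning. As this holds for every $\kappa>0$, we may compare the coefficients of $e^{-\kappa}\kappa^k$. The same argument applies to $\Lambda^*$, since \eqref{singleclock} is linear in $(E_1,\ldots,E_R)$ at $\theta=\theta_R$.
\end{proof}

\subsection{Characterization of the extremality of the single lottery}

Fix $s$ and $0<\theta\le\max_js_j$. With $\kappa=\Lambda(\theta,s)$ and $t=t(\kappa,s)$, define the weights
\[
\omega(B):=\kappa\,\tau(B)\,\P(B(t)=B),
\]
where the probability refers to $V$ only. By \eqref{curve}, they are carried by the sets that contain every $j$ with $s_j\ge\theta$, and these sets are nonempty. From \eqref{demand} and \eqref{curve}, we get
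\begin{equation}\label{weights}
\sum_{B\ni j}\omega(B)=s_j\wedge\theta\qquad\text{and}\qquad\Lambda(\theta,s)=\sum_B\omega(B)g(B).
\end{equation}
Thus, the design affects how the weight is spread over the sets, but not the total weight on the sets containing a given school.

\begin{lemma}\label{speed}
For $0<\theta\le\max_js_j$, we have $\Lambda(\theta,s)\le\Lambda^*(\theta,s)$ if the lists are convex, and $\Lambda(\theta,s)\ge\Lambda^*(\theta,s)$ if they are concave.
\end{lemma}

\begin{proof}
Relabel the schools so that $s_1\ge\cdots\ge s_n$. Every set of positive weight then contains $1$. Put $\delta_1=g(\{1\})$ and $\delta_j=g([j])-g([j-1])$ for $j\ge2$. If the lists are convex, then $g(A\cup\{j\})-g(A)$ is nondecreasing in the nonempty set $A\not\ni j$. For $B\ni1$, adding the elements of $B$ in increasing order gives $g(B)\le\sum_{j\in B}\delta_j$. Hence, by \eqref{weights},
\[
\Lambda(\theta,s)\le\sum_j\delta_j(s_j\wedge\theta)=\int_0^\theta\sum_{j\in O(x)}\delta_j\,dx=\Lambda^*(\theta,s).
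\]
The last step uses that each $O(x)$ is an initial segment of $[n]$. For concave lists, the inequalities are reversed.
\end{proof}

\begin{theorem}\label{main}
Assume (L). The following are equivalent.
\begin{itemize}
\item [(a)] The lists are convex.
\item [(b)] $M\succeq M^*$ for every $k\ge0$, all capacities $q_1,\ldots,q_n\ge0$ and every design.
\item [(c)] $\E|M|\ge\E|M^*|$ for $k=3$, all capacities $q_1,\ldots,q_n\ge0$ and independent lotteries.
\end{itemize}
The same is true with ``concave'' in (a) and with the inequalities in (b) and (c) reversed. In particular, for neutral lists, the law of $M$ does not depend on the design.
\end{theorem}

\begin{proof}
Assume (a), and let the design be regular. Lemma \ref{speed} gives $\pi_r\ge\pi_r^*$ for every $r$. Since $\Psi_k(r,\cdot)$ is nondecreasing, Corollary \ref{fixedk} gives $M\succeq M^*$.

An arbitrary design is a weak limit of regular ones. Given the lists, $M$ is a locally constant function of the $k$ vectors of numbers away from the set where a tie occurs. This set is null under the limiting design. So the laws of $M$ converge, and (b) follows. Clearly, (b) implies (c).

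Suppose that (a) fails, say $\Delta_{ij}g(A)<0$. Give one seat to each of $i$ and $j$, three seats to each school in $A$, and none to the other schools. Take $k=3$ and independent lotteries, which form a regular design. Let $r\le3$ and $\theta=\theta_r$. No school in $A$ closes before $\theta$, so $\omega$ is carried by the four sets between $A$ and $A\cup\{i,j\}$. On these sets,
\[
g(B)=\text{an affine function of }(\mathbf 1_{i\in B},\mathbf 1_{j\in B})+\Delta_{ij}g(A)\,\mathbf 1_{i,j\in B}.
\]
The affine part contributes equally to $\Lambda$ and $\Lambda^*$, by \eqref{weights} and \eqref{singleclock}. Therefore,
\begin{align*}
\Lambda(\theta,s)-\Lambda^*(\theta,s)&=\Delta_{ij}g(A)\,\big[\omega(A\cup\{i,j\})-s_i\wedge s_j\wedge\theta\big]\\
&=-\Delta_{ij}g(A)\,\min\big\{\omega(A\cup\{i\}),\,\omega(A\cup\{j\})\big\}\ge0.
\end{align*}
The minimum is positive when $t_i,t_j\in(0,1)$, i.e., when $s_i,s_j<\theta$. For $r=3$, this happens with positive probability. We conclude that $\pi_r\le\pi_r^*$ for $r\le3$, and that $\P(\pi_3<\pi_3^*)>0$. Corollary \ref{fixedk} with $\mathcal U=\{m:|m|\ge r\}$ yields
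\[
\E|M|=\sum_{r=1}^3\E[\Psi_3(r,\pi_r)]<\sum_{r=1}^3\E[\Psi_3(r,\pi^*_r)]=\E|M^*|,
\]
so (c) fails. The proof for concave lists is obtained by reversing every inequality that involves $g$.
\end{proof}

\begin{remark}
Take three students with uniform lists of length two, and capacities $(1,1,3)$. Somebody is unassigned if and only if $M=(1,1,0)$. Under the single lottery, this has probability $\frac23\cdot\frac12\cdot\frac13=\frac8{72}$. For independent lotteries, put $u_j=1-t_j$. The determinant of $(\partial_iD_j)_{i,j\le2}$ is $(1+u_1+u_2)/12$, and a student picks nothing with probability $u_1u_2/3$. Extracting the term with three students from \eqref{integral}, we get
\[
3!\int_0^1\!\!\int_0^1\frac{u_1u_2}{3}\cdot\frac{1+u_1+u_2}{12}\,du_1\,du_2=\frac7{72}.
\]
\end{remark}

\section{Lists with monotone hazard rates}\label{hazard}

\subsection{The hazard rates}

In each of our three families, $\tau(B)$ depends only on $z=\beta(B)$. Decomposing with respect to the moment at which the student first reaches $B$, we find that
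\begin{align}
\text{(Uni)}\qquad\tau(z)&=\frac1n\sum_{r=0}^{n-z}\P(L>r)\binom{n-z}{r}\Big/\binom{n-1}{r},\label{tauuni}\\
\text{(Pop)}\qquad\tau(z)&=\sum_{r\ge0}\P(L>r)(1-z)^r,\label{taupop}\\
\text{(Log)}\qquad\tau(z)&=\int_0^\infty\P(S>x)e^{-zx}\,dx.\label{taulog}
\end{align}
The lists are convex (resp.\ concave) as soon as $1/\tau$ is a convex (resp.\ concave) function of $z$.

We define the hazard rate $c$, with values in $[0,\infty]$, as follows:
\begin{align*}
\text{(Uni)}\qquad&c(r)=(n-r)\,\P(L=r)/\P(L>r)\quad\text{for $1\le r\le n-1$};\\
\text{(Pop)}\qquad&c(r)=\P(L=r)/\P(L>r)\quad\text{for $r\ge1$};\\
\text{(Log)}\qquad&\P(S>x)=\P(S>0)\exp\Big(-\int_0^xc(y)\,dy\Big)\quad\text{for almost every $x>0$}.
\end{align*}
In the first two cases, $c(r)=\infty$ if $\P(L>r)=0$. In the third, we assume that such a function exists. A deterministic $L$ or $S$ has a hazard rate that jumps from $0$ to $\infty$.

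\subsection{Convexity and concavity}

\begin{theorem}\label{families}
Assume (Uni), (Pop) or (Log). If $c$ is nondecreasing, then the lists are convex, and $M\succeq M^*$ for all $k$, all capacities and all designs. If $c$ is nonincreasing, then the lists are concave, and $M^*\succeq M$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, only the claims about the lists need proof. We treat nondecreasing $c$. The other case differs only in the direction of \eqref{cheb} and of its consequences. Replacing $c$ by $c\wedge K$ and letting $K\to\infty$, we may assume that $c$ is bounded.

Fix $z$. Let $X$ be a random variable whose mass function or density $w$ is proportional to the summand or integrand in \eqref{tauuni}--\eqref{taulog}. Write $X^{(2)}=X(X-1)$ in the discrete cases and $X^{(2)}=X^2$ in the continuous one. Put $\mu_1=\E X$ and $\mu_2=\E X^{(2)}$. Chebyshev's association inequality, under the size-biased law of $X$, gives
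\begin{equation}\label{cheb}
\mu_1\,\E\big[X^{(2)}c(X)\big]\ge\mu_2\,\E[Xc(X)].
\end{equation}

In case (Log), we have $w'=-(z+c)w$. Integration by parts gives $\E[X(z+c(X))]=1$ and $\E[X^{(2)}(z+c(X))]=2\mu_1$. So \eqref{cheb} reads $2\mu_1^2\ge\mu_2$, and
\[
(1/\tau)''=(2\mu_1^2-\mu_2)/\tau\ge0.
\]

In case (Pop), let $0<z<1$. We have $w(r-1)-w(r)=\tilde c(r)w(r)$, where $\tilde c=(z+c)/(1-z)$. Summation by parts gives $\E[X\tilde c(X)]=1$ and $\E[X^{(2)}\tilde c(X)]=2\mu_1$. Again, \eqref{cheb} reads $2\mu_1^2\ge\mu_2$, and
\[
(1/\tau)''=\frac{2\mu_1^2-\mu_2}{(1-z)^2\,\tau}\ge0.
\]

In case (Uni), let $1\le z\le n-2$ and $N=n-z$. The mass function satisfies
\[
(n-r+c(r))\,w(r)=(N-r+1)\,w(r-1)\qquad\text{for $1\le r\le N$}.
\]
Multiplying this by $r$, or by $r(r-1)$, and summing, we obtain
\[
\E[X(z+1+c(X))]=N\qquad\text{and}\qquad\E\big[X^{(2)}(z+2+c(X))\big]=2(N-1)\mu_1.
\]
So \eqref{cheb} becomes $2(N-1)\mu_1^2\ge\mu_2(N+\mu_1)$. In terms of $\alpha=\mu_1/N$ and $\gamma=\mu_2/(N(N-1))$, this is $\gamma\le2\alpha^2/(1+\alpha)$. On the other hand, \eqref{tauuni} gives
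\[
\frac{\tau(z+1)}{\tau(z)}=\E\left[\frac{N-X}{N}\right]=1-\alpha
\]
and
\[
\frac{\tau(z+2)}{\tau(z)}=\E\left[\frac{(N-X)(N-1-X)}{N(N-1)}\right]=1-2\alpha+\gamma\le\frac{1-\alpha}{1+\alpha}.
\]
Therefore,
\[
\frac{\tau(z)}{\tau(z+2)}+1\ge\frac{1+\alpha}{1-\alpha}+1=\frac{2\tau(z)}{\tau(z+1)},
\]
which is the convexity of $1/\tau$.
\end{proof}

\begin{remark}\label{failure}
A fixed length does not guarantee convexity when popularities are unequal. Let $\beta=(W,W,1,1,1)$, and let the list consist of the three schools with the smallest $\xi_j$, in increasing order, where $\xi_j$ is as in (Log). Then (L) holds, because the index of the minimum of $(\xi_j)_{j\in B}$ is independent of its value and of the other variables.

Let $p_2$ and $p_3$ be the probabilities that at least two, respectively all three, of the schools $3,4,5$ are listed. We have
\[
3\tau(\{3,4,5\})=1,\quad3\tau(\{3,4\})=3\tau(\{3,5\})=1+\tfrac12p_2\quad\text{and}\quad3\tau(\{3\})=1+p_2+p_3.
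\]
Hence, $\frac13\Delta_{45}g(\{3\})=-p_3+O(p_2^2)$. As $W\to\infty$, we have $p_2=O(W^{-2})$ and $p_3\sim\frac34W^{-3}$, so this is eventually negative. By Theorem \ref{main}, there are capacities for which independent lotteries assign strictly fewer students on average than the single lottery does.
\end{remark}

\section{Ranks}\label{ranks}

Unlike the enrollments, the ranks depend on which stable matching is chosen. In this section, it is the one produced by student-proposing deferred acceptance.

\subsection{First choices}

\begin{corollary}\label{first}
Assume that the lists are convex. For every school $j$, the probability that a given student is assigned to $j$, conditioned on $j$ heading her list, is maximized over all designs by the single lottery.
\end{corollary}

\begin{proof}
Condition on her number $v$ at $j$, and on the set $\mathcal S$ of students whose numbers at $j$ are below $v$. By (F1), we may first run the algorithm with $\mathcal S$ alone. If this fills $j$, then $j$ holds $q_j$ students whom it prefers to her, and she is rejected. Hence, her chance of getting $j$ is at most the probability that $j$ is not full in the market formed by $\mathcal S$. For the single lottery, the two probabilities are equal.

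The students in $\mathcal S$ are independent, and their design is the law of $V$ given $V_j<v$. This law has atomless marginals, so Theorem \ref{main} applies. It shows that $j$ is at least as likely to be full as it is under the single lottery with $|\mathcal S|$ students. Finally, $|\mathcal S|$ is uniform on $\{0,\ldots,k-1\}$ under every design.
\end{proof}

\subsection{The rank distribution for complete lists}

Let the lists be uniform permutations of $[n]$, and let $1\le k\le|q|$, so that everybody is assigned. Denote by $\rho\in[n]$ the position of a given student's school on her list.

\begin{corollary}\label{spread}
Given $f:[n]\to\mathbb R$, let $\gamma(r)=(n-r)(f(r+1)-f(r))$ for $1\le r\le n-1$. For every design, $\E f(\rho)\le\E f(\rho^*)$ if $\gamma$ is nondecreasing, and $\E f(\rho)\ge\E f(\rho^*)$ if $\gamma$ is nonincreasing.
\end{corollary}

\begin{proof}
First, let $\gamma\ge0$. Truncate the lists independently as in (Uni), with $L\ge1$ and hazard rate $c=\varepsilon\gamma$. For $1\le r\le n-1$,
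\[
\P(L=r)=\varepsilon(f(r+1)-f(r))+O(\varepsilon^2).
\]
Two or more lists are truncated with probability $O(\varepsilon^2)$. A student with a complete list is always assigned, since $k\le|q|$. Suppose that exactly one list is truncated, to length $r$. The algorithm runs as before until its owner is rejected for the $r$th time, so she is unassigned if and only if $\rho>r$. Therefore,
\[
k-\E|M|=\varepsilon k\sum_{r=1}^{n-1}(f(r+1)-f(r))\,\P(\rho>r)+O(\varepsilon^2)=\varepsilon k\,\big(\E f(\rho)-f(1)\big)+O(\varepsilon^2).
\]
Apply Theorem \ref{families} and let $\varepsilon\downarrow0$. For constant $\gamma$, both inequalities hold. We may thus add any constant to $\gamma$, which removes the assumption $\gamma\ge0$.
\end{proof}

Let $H_r$ be the $r$th harmonic number. Corollary \ref{spread} says that the mean of $H_{n-\rho}$ does not depend on the design, and that this variable is largest in the convex order under the single lottery. For instance, the single lottery minimizes the expected rank and also maximizes the chance of getting one's last choice.

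\section{Some concluding remarks and open problems}\label{conclusion}

\subsubsection*{Where the assumptions enter}

The independence of the students gives Proposition \ref{formula}, whose proof makes no essential use of (L). Luce's rule puts the enrollments of the auxiliary market on the curve $\theta\mapsto(\beta_j(s_j\wedge\theta))_{j\in[n]}$ for every design. This is what separates the order in which the seats are filled from the speed, in analogy with the separation of pairs from firing times in \cite{GY}. Convexity is needed only in Lemma \ref{speed}, to compare speeds.

\subsubsection*{Deterministic priorities}

A fixed table of priorities is not a design in our sense, because the students are then not identically distributed. Our results do not cover it. We do not know whether $M\succeq M^*$ holds for every such table when the lists are convex.

\subsubsection*{Intermediate designs}

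Corollary \ref{fixedk} reduces the comparison of any two regular designs to a comparison of their functions $\Lambda$, which is a deterministic problem. It would be interesting to find a natural ordering of designs by correlation under which the enrollments are monotone.

\subsubsection*{First choices for concave lists}

The proof of Corollary \ref{first} needs convexity. We have not determined whether its conclusion holds in every finite market satisfying (L).

\begin{thebibliography}{99}

\bibitem{APR} A.~Abdulkadiro\u{g}lu, P.~A.~Pathak and A.~E.~Roth. Strategy-proofness versus efficiency in matching with indifferences: redesigning the NYC high school match. {\it Amer. Econ. Rev.} 99 (2009), 1954--1978.

\bibitem{AAN} M.~Allman, I.~Ashlagi and A.~Nikzad. On rank dominance of tie-breaking rules. {\it Theor. Econ.} 18 (2023), 707--748.

\bibitem{Arn} N.~Arnosti. Lottery design for school choice. {\it Management Sci.} 69 (2023), 244--259.

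\bibitem{AN} I.~Ashlagi and A.~Nikzad. What matters in school choice tie-breaking? How competition guides design. {\it J. Econom. Theory} 190 (2020), 105120.

\bibitem{ANR} I.~Ashlagi, A.~Nikzad and A.~Romm. Assigning more students to their top choices: a comparison of tie-breaking rules. {\it Games Econom. Behav.} 115 (2019), 167--187.

\bibitem{AL} E.~M.~Azevedo and J.~D.~Leshno. A supply and demand framework for two-sided matching markets. {\it J. Polit. Econ.} 124 (2016), 1235--1268.

\bibitem{BP} R.~E.~Barlow and F.~Proschan. {\it Mathematical Theory of Reliability}. Wiley, 1965.

\bibitem{CLP} R.~Castera, P.~Loiseau and B.~S.~R.~Pradelski. Correlation of rankings in matching markets. arXiv:2512.05304.

\bibitem{Cha} S.~Chaiken. A combinatorial proof of the all minors matrix tree theorem. {\it SIAM J. Algebraic Discrete Methods} 3 (1982), 319--329.

\bibitem{CL} L.~Chaumont and R.~Liu. Coding multitype forests: application to the law of the total population of branching forests. {\it Trans. Amer. Math. Soc.} 368 (2016), 2723--2747.

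\bibitem{GS} D.~Gale and L.~S.~Shapley. College admissions and the stability of marriage. {\it Amer. Math. Monthly} 69 (1962), 9--15.

\bibitem{GY} O.~G\"un and A.~Yilmaz. The stochastic encounter-mating model. arXiv:1408.5036.

\bibitem{IL} R.~W.~Irving and P.~Leather. The complexity of counting stable marriages. {\it SIAM J. Comput.} 15 (1986), 655--667.

\bibitem{Knu} D.~E.~Knuth. {\it Mariages stables et leurs relations avec d'autres probl\`emes combinatoires}. Les Presses de l'Universit\'e de Montr\'eal, 1976.

\bibitem{LP} G.~Last and M.~Penrose. {\it Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{Mau} S.~Mauras. Two-sided random matching markets: ex-ante equivalence of the deferred acceptance procedures. In {\it Proceedings of the 21st ACM Conference on Economics and Computation}, 2020.

\bibitem{MW} D.~G.~McVitie and L.~B.~Wilson. The stable marriage problem. {\it Comm. ACM} 14 (1971), 486--490.

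\bibitem{OZAZ} J.~Ortega, G.~Ziegler, R.~P.~Arribillaga and G.~Zhao. The distribution of envy in matching markets. arXiv:2603.23385.

\bibitem{PG} K.~Peng and N.~Garg. Monoculture in matching markets. arXiv:2312.09841.

\bibitem{Roth} A.~E.~Roth. On the allocation of residents to rural hospitals: a general property of two-sided matching markets. {\it Econometrica} 54 (1986), 425--427.

\bibitem{Sha} L.~S.~Shapley. Cores of convex games. {\it Internat. J. Game Theory} 1 (1971), 11--26.

\bibitem{Wil} L.~B.~Wilson. An analysis of the stable marriage assignment algorithm. {\it BIT} 12 (1972), 569--575.

\end{thebibliography}

\end{document}
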